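\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\Reg}{\operatorname{Reg}}
\DeclareMathOperator*{\argmax}{argmax}

\title{Approximate Equilibrium from Internal Transfers:\\
Below $1/2$ in Bayesian and Averaged Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Since 2014, the best polynomial-time guarantee for approximate Nash equilibrium (NE) in two-player Bayesian games and in polymatrix games has been $1/2+\delta$. For well-supported Nash equilibrium (WSNE), no constant below the trivial value $1$ has been known. We first give a polynomial-time algorithm for a $(0.42+\delta)$-NE of any polymatrix game in which each player's utility is a weighted average of pairwise utilities in $[0,1]$. The class contains all degree-normalized polymatrix games and all two-player Bayesian games with utilities in $[0,1]$, where the guarantee holds for every type. The algorithm uses pairwise internal transfers that resemble those of Liu, Farina, and Ozdaglar, with the opposite sign. After pricing them at PageRank exchange rates, we obtain a profile at which any gain from deviating is matched by utility delivered to the deviator's neighbors. A best-response dynamic with bounded memory turns this into a guarantee for each player in the original game, with no payments made. We then compute in polynomial time a $10/11$-WSNE of any two-player Bayesian game and a $16/17$-WSNE of any degree-normalized polymatrix game.
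\end{abstract}

\section{Introduction}

In an $\epsilon$-approximate Nash equilibrium ($\epsilon$-NE), no player can gain more than $\epsilon$ by deviating. Exact equilibria are {\tt PPAD}-hard to compute \citep{DGP09,CDT09}, so a basic question is how small $\epsilon$ can be made in polynomial time. For two-player normal-form games, the guarantee has fallen from $1/2$ \citep{DMP09} through $0.364$ \citep{BBM10}, $0.3393+\delta$ \citep{TS08}, and $1/3+\delta$ \citep{DFM23a}, and recently to below $1/3$ \citep{LL26}.

This progress has not reached two standard extensions of the model. In a \emph{Bayesian game}, each of the two players has a private type. In a \emph{polymatrix game}, many players play two-player games along the edges of a graph. Both problems are {\tt PPAD}-hard for some constant $\epsilon>0$ \citep{Rub18}. In 2014, \citet{DFSS14,DFSS17} computed a $(1/2+\delta)$-NE in both. They asked whether this can be improved, and named the bipartite games that come from Bayesian games as a natural case. They also pointed to the lack of algorithms for \emph{well-supported} equilibrium ($\epsilon$-WSNE), in which every action played must be within $\epsilon$ of a best response. To our knowledge, when the numbers of players (or types) and actions are unrestricted, $1/2+\delta$ has not been improved and no constant $\epsilon<1$ is known for WSNE.

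The obstacle is that the guarantee must hold for \emph{every} player or type. Two-player algorithms typically identify the player with the larger regret and help that player at the other's expense. With many players, the same neighbor may have to help several others in conflicting ways. Optimizing a sum over the players avoids the conflict, but it only controls the average regret.

\citet{LFO26} recently showed how to get a statement about each player out of such a sum. In a polymatrix game, pairwise \emph{internal transfers} make each player internalize its effect on its neighbors. At a stationary point of social welfare, a player's gain from any deviation is then covered by payments along its edges. This yields an efficiently computable equilibrium of a game \emph{with} payments, and suggests the following question:
\begin{quote}
Can internal transfers produce better approximate equilibria of the original game, in which nobody is paid?
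\end{quote}

\begin{example}
\label{ex:bidding}
Two players each name a number in $\{1,\dots,A\}$, where $A$ is large. A player earns $1$ if its number is at least the other's, and $0$ otherwise.
\begin{enumerate}
\item Without transfers: Let the players take turns outbidding each other by one, and let each mix uniformly over its last $T$ bids. Each new bid is a best response. Still, both regrets stay near $1/2$ while the bids climb, because old bids earn nothing against new ones.
\item With transfers: Charge each player the other's utility. The game becomes zero-sum, and both players name $A$. This action keeps its value whatever the opponent does next.
\end{enumerate}
\end{example}

A weak form of the second phenomenon holds in general. We compute a profile $x$, called the \emph{anchor}, such that any action that gains against $x$ also delivers a matching amount of utility to neighbors who play $x$. Every player then keeps probability $2/5$ on the anchor, and spreads the rest over its recent best responses. The delivered utility may go to the wrong neighbors, and this is the main difficulty. We resolve it by letting only dissatisfied players update, and by averaging over \emph{updates} instead of players. Every update is made at a regret above $0.42+\delta$, whereas the weighted average regret over a long sequence of updates is smaller than that. Hence the updates must stop.

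\begin{table}[t]
\centering
\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{$\epsilon$-NE} & \multicolumn{2}{c}{$\epsilon$-WSNE}\\
& Previous & This paper & Previous & This paper\\
\midrule
Two-player Bayesian games & $1/2+\delta$ & $0.42+\delta$ & $1$ & $10/11$\\
Degree-normalized polymatrix games & $1/2+\delta$ & $0.42+\delta$ & $1$ & $16/17$\\
All averaged polymatrix games & $1/2+\delta$ & $0.42+\delta$ & $1$ & ---\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees that are independent of the numbers of players, types, and actions. The bound $1/2+\delta$ is due to \citet{DFSS14,DFSS17}, and the bound $1$ is trivial.}
\label{table:comparison}
\end{table}

\subsection{Contributions}

\paragraph{Approximate NE below $1/2$}
We give a deterministic algorithm that finds a $(0.42+\delta)$-NE in time polynomial in the input size and $1/\delta$ (Theorem~\ref{thm:NE} and Corollary~\ref{cor:NE}). It applies to every \emph{averaged} polymatrix game, in which a player's utility is a weighted average of pairwise utilities in $[0,1]$. The graph and the weights are arbitrary. Apart from one linear system and one linear program, the algorithm only computes best responses.

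\paragraph{Nontrivial WSNE}
When the weights are reversible, we compute a $16/17$-WSNE in polynomial time, and a $10/11$-WSNE if the graph is also bipartite (Theorem~\ref{thm:WSNE}). The first case covers degree-normalized games and the second covers two-player Bayesian games. Table~\ref{table:comparison} lists the resulting guarantees.

\paragraph{Scope}
Additive guarantees depend on the scale of the utilities. Our model contains Bayesian games with utilities in $[0,1]$ and the degree normalization of \citet{DFSS14}. The journal version \citep{DFSS17} obtains $1/2+\delta$ under the weaker assumption that only the \emph{total} utility of each player or type lies in $[0,1]$. We do not improve their bound under that assumption (see Remark~\ref{rem:normalization}).

\section{Related Work}

\paragraph{Internal Transfers.}
Our transfers resemble those of \citet[Sections 5 and 6]{LFO26}. Their transfers add each neighbor's edge utility to a player's own objective, up to a shift. The modified game is tractable, and its equilibrium condition bounds each deviation gain by a sum of edge terms. We use a similar device with the opposite sign and with player-dependent exchange rates. Their payments are part of the equilibrium, whereas ours appear only inside the algorithm.

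\paragraph{Polymatrix and Bayesian Games.}
The closest results are those of \citet{DFSS14,DFSS17}, who run a descent on the maximum regret in the manner of \citet{TS08}. Stronger guarantees are known under restrictions. \citet{BLP15} give a quasi-polynomial approximation scheme on trees. With two actions per player, \citet{DFHM24} show that $1/3$ is the threshold for WSNE, and \citet{KM26} compute a $0.191$-NE, also in Bayesian games. Polymatrix games that are zero-sum on every edge can be solved by linear programming \citep{DP09}, a fact we use and reprove for completeness.

\paragraph{Two-Player Techniques.}
For two players, our anchor is an equilibrium of the zero-sum game defined by the difference of the two utilities. \citet{BBM10} and \citet{KS10} used that game to compute approximate NE and WSNE, respectively. \citet{Con09} showed that fictitious play guarantees regret tending to at most $1/2$, and \citet{GSSV13} showed that this is tight, through an outbidding effect like the one in Example~\ref{ex:bidding}. Best responses with bounded memory appear in \citet{You93}. Our WSNE algorithm separates a low-utility case from a high-utility case, as do \citet{CDFFJS19} and \citet{DFM23b}. The new ingredients are the amortization in Section~\ref{sec:NE} and the deletion arguments in Section~\ref{sec:WSNE}, which give guarantees to arbitrarily many players at once.

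\section{Preliminaries}

\paragraph{Basics.}
We write $[N]\coloneqq\{1,\dots,N\}$ and $(t)_+\coloneqq\max\{t,0\}$. The set of distributions on a finite set $S$ is $\Delta^S$, and an element of $S$ is identified with its point mass. All input numbers are rational and written in binary.

\paragraph{Averaged Polymatrix Games.}
There are $N\ge2$ players, and player $i$ has a finite action set $\cA_i$. Each ordered pair $(i,j)$ has a weight $w_{i,j}\ge0$ and a pairwise utility $\cU_{i,j}\colon\cA_i\times\cA_j\to[0,1]$, with $w_{i,i}=0$ and $\sum_j w_{i,j}=1$. The utility of player $i$ at a joint action $\ba$ is $\cU_i(\ba)\coloneqq\sum_j w_{i,j}\,\cU_{i,j}(a_i,a_j)$. We extend $\cU_{i,j}$ bilinearly to mixed strategies. If player $i$ plays $\nu_i\in\Delta^{\cA_i}$ and the others follow a profile $\pi=(\pi_1,\dots,\pi_N)$, then $i$ earns
\begin{align*}
\cU_i(\nu_i,\pi)\coloneqq\sum_{j=1}^N w_{i,j}\,\cU_{i,j}(\nu_i,\pi_j)\in[0,1].
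\end{align*}
This expression is linear in $\nu_i$ and linear in the whole profile $\pi$.

The game is \emph{reversible} if it comes with numbers $d_i>0$ such that $d_iw_{i,j}=d_jw_{j,i}$ for all $i,j$. It is \emph{bipartite} if the players split into two sides and $w_{i,j}=0$ within each side. A \emph{degree-normalized} game is played on an undirected graph without isolated vertices, with $w_{i,j}=1/\deg(i)$ for each neighbor $j$ of $i$. It is reversible with $d_i=\deg(i)$.

\paragraph{Approximate Equilibria.}
The \emph{regret} of player $i$ is
\begin{align*}
\Reg_i(\pi)\coloneqq\max_{\hat a\in\cA_i}\cU_i(\hat a,\pi)-\cU_i(\pi_i,\pi),
\end{align*}
and the regret of an action $a\in\cA_i$ is $\max_{\hat a}\cU_i(\hat a,\pi)-\cU_i(a,\pi)$. A profile $\pi$ is an \emph{$\epsilon$-NE} if every player has regret at most $\epsilon$. It is an \emph{$\epsilon$-WSNE} if every action played with positive probability has regret at most $\epsilon$.

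\paragraph{Two-Player Bayesian Games.}
A pair of types $(s,t)$ is drawn from an explicitly given, possibly correlated, prior $q$. Each player sees only its own type and chooses an action. Utilities lie in $[0,1]$ and may depend on both types and both actions. Approximate equilibria are defined type by type: the conditions above must hold for every type of positive probability, with expectations conditioned on that type.

Following \citet{HR74}, regard each such type as a separate player. Let $d_s$ and $d_t$ be the marginal probabilities of the types, and put $w_{s,t}=q(s,t)/d_s$ and $w_{t,s}=q(s,t)/d_t$. The pairwise utilities of $s$ and $t$ are the utilities at the type pair $(s,t)$. This gives a reversible bipartite averaged polymatrix game with the same $\epsilon$-NE and the same $\epsilon$-WSNE as the Bayesian game.

\section{Anchors from Internal Transfers}
\label{sec:anchor}

Fix an averaged polymatrix game and an integer $T\ge1$, which will determine the accuracy. We first put all utilities in a common currency, and then introduce the transfers.

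\subsection{Exchange Rates}

One unit of utility of player $j$ is worth $\rho_j$ units of currency, where
\begin{align}
\rho_j=1+\frac{T}{T+1}\sum_{i=1}^N\rho_i w_{i,j}\qquad\text{for all }j\in[N].
\label{eq:rates}
\end{align}
This is the PageRank equation \citep{BP98} for the weights. It makes the rate of a player nearly as large as the total currency that its action can affect.

\begin{lemma}
\label{lem:rates}
System \eqref{eq:rates} has a unique solution. It satisfies $\sum_j\rho_j=(T+1)N$ and, for every $j\in[N]$,
\begin{align*}
\rho_j\ge1,\qquad \sum_{i=1}^N\rho_iw_{i,j}\le\Bigl(1+\frac1T\Bigr)\rho_j.
\end{align*}
\end{lemma}
Appendix~\ref{app:anchor} contains the proof.

\subsection{The Transfer Game}

\begin{definition}[Transfer Game and Anchor]
\label{def:anchor}
At a joint action $\ba$, player $j$ pays player $i$ the value of what $i$ earns on their edge, namely $p_{j\to i}(\ba)\coloneqq\rho_iw_{i,j}\,\cU_{i,j}(a_i,a_j)$. In the \emph{transfer game}, player $j$ maximizes the value of its own utility less the payments it sends:
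\begin{align*}
\widetilde\cU_j(\ba)\coloneqq\rho_j\,\cU_j(\ba)-\sum_{i\ne j}p_{j\to i}(\ba).
\end{align*}
An \emph{anchor} is an exact NE of the transfer game.
\end{definition}

In the dynamic of \citet{LFO26}, the edge payments run in the other direction and each player counts those it receives, so that all players ascend the social welfare. Here each player counts those it sends, and the game becomes zero-sum on every edge.

\begin{lemma}
\label{lem:LP}
An anchor can be computed in time polynomial in the input size and $T$.
\end{lemma}
This lemma is also proved in Appendix~\ref{app:anchor}. We need only one property of anchors.

\begin{lemma}
\label{lem:compensation}
Let $x$ be an anchor, and let $g_j(a)\coloneqq\cU_j(a,x)-\cU_j(x_j,x)$ be the gain of player $j$ from deviating to $a\in\cA_j$. Then
\begin{align}
\rho_j\,g_j(a)\le\sum_{i=1}^N\rho_iw_{i,j}\,\cU_{i,j}(x_i,a).
\tag{Compensation}\label{eq:compensation}
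\end{align}
\end{lemma}

\begin{proof}
The deviation to $a$ is not profitable in the transfer game. Therefore
\begin{align*}
\rho_j\,g_j(a)\le\sum_{i=1}^N\rho_iw_{i,j}\bigl(\cU_{i,j}(x_i,a)-\cU_{i,j}(x_i,x_j)\bigr),
\end{align*}
and the claim follows from $\cU_{i,j}(x_i,x_j)\ge0$.
\end{proof}

\section{Efficient Computation of Approximate NE}
\label{sec:NE}

Throughout this section, $\alpha\coloneqq2/5$ and $\gamma\coloneqq3/5$. In Algorithm~\ref{alg:NE}, player $i$ writes down a list of actions $a_i^{(e)}$, indexed by \emph{entries} $e=1-T,\dots,K_i$, where $K_i$ is the number of updates it has made. Its \emph{memory} consists of the last $T$ entries. Different entries may hold the same action. The player follows the anchor with probability $\alpha$, and a uniformly random entry of its memory with probability $\gamma$:
\begin{align}
\pi_i=\alpha x_i+\gamma z_i,\qquad z_i\coloneqq\frac1T\sum_{e=K_i-T+1}^{K_i}a_i^{(e)}.
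\label{eq:profile}
\end{align}

\begin{algorithm}[h]
\caption{Anchored Best Response}
\label{alg:NE}
\KwIn{An averaged polymatrix game and an integer $T\ge1$}
Solve \eqref{eq:rates} for $\rho$, and compute an anchor $x$\;
For each player $i$, set $K_i\gets0$ and choose arbitrary actions $a_i^{(1-T)},\dots,a_i^{(0)}$\;
Define $\pi$ by \eqref{eq:profile}\;
\While{some player $i$ has $\Reg_i(\pi)>\frac{21}{50}+\frac1T$}{
  Pick any such player $i$, and any $a_i^{(K_i+1)}\in\argmax_{a\in\cA_i}\cU_i(a,\pi)$\;
  Set $K_i\gets K_i+1$, and recompute $\pi_i$ by \eqref{eq:profile}\;
}
\Return{$\pi$}
\end{algorithm}

\begin{theorem}
\label{thm:NE}
In any averaged polymatrix game, Algorithm~\ref{alg:NE} stops after at most $3NT^2(T+1)$ updates and returns a $\bigl(\frac{21}{50}+\frac1T\bigr)$-NE.
\end{theorem}

Every profile in the algorithm combines the fixed anchor with multiples of $1/T$, so each update takes polynomial time. Choosing $T=\lceil1/\delta\rceil$ gives our first main result.

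\begin{corollary}
\label{cor:NE}
For any $\delta>0$, a $(0.42+\delta)$-NE of an averaged polymatrix game can be computed in time polynomial in the input size and $1/\delta$. In particular, this holds for two-player Bayesian games and for degree-normalized polymatrix games.
\end{corollary}

The proof adds up the regrets at which updates are made, and charges them to entries. Consider an entry of player $j$ and a player $i$ who depends on $j$. When the entry leaves the memory, it devalues the best responses that $i$ computed against it. If $i$ updated rarely while the entry was present, this cost is small. If $i$ updated often, then the utility that the entry delivers to $x_i$ is counted often, and it pays for the gain in \eqref{eq:compensation}. The choice $\alpha=2/5$ balances the two effects.

\begin{proof}[Proof of Theorem~\ref{thm:NE}]
The stopping rule gives the approximation guarantee, so it remains to bound the number of updates. Fix any finite initial part of a run, and let $K_i$ be the number of updates of player $i$ in that part. Put
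\begin{align*}
K\coloneqq\sum_{i=1}^N\rho_iK_i,\qquad P\coloneqq\sum_{i=1}^N\rho_i=(T+1)N.
\end{align*}
For $k\in[K_i]$, let $\pi^{(i,k)}=\alpha x+\gamma z^{(i,k)}$ be the profile just before the $k$th update of player $i$. For an entry $e\in\{1-T,\dots,K_j\}$ of player $j\neq i$, define
\begin{align*}
I_{i,j,e}&\coloneqq\bigl\{k\in[K_i]\colon e\text{ is in the memory of $j$ at the $k$th update of $i$}\bigr\},\\
\theta_{i,j,e}&\coloneqq\min\bigl\{|I_{i,j,e}|/T,\,1\bigr\},\qquad
u_{i,j,e}\coloneqq\cU_{i,j}\bigl(x_i,a_j^{(e)}\bigr).
\end{align*}
Both $\theta_{i,j,e}$ and $u_{i,j,e}$ lie in $[0,1]$. Below, sums over $e$ run over all $K_j+T$ entries of player $j$.

We begin by splitting the regret at an update into an anchor part and a memory part. Let
\begin{align*}
m_i^{(k)}\coloneqq\cU_i\bigl(a_i^{(k)},\pi^{(i,k)}\bigr)-\cU_i\bigl(z_i^{(i,k)},\pi^{(i,k)}\bigr).
\end{align*}
Then
\begin{align}
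\Reg_i\bigl(\pi^{(i,k)}\bigr)
&\overset{(i)}{=}\alpha\Bigl(\cU_i\bigl(a_i^{(k)},\pi^{(i,k)}\bigr)-\cU_i\bigl(x_i,\pi^{(i,k)}\bigr)\Bigr)+\gamma m_i^{(k)}\notag\\
&\overset{(ii)}{=}\alpha^2g_i\bigl(a_i^{(k)}\bigr)+\alpha\gamma\Bigl(\cU_i\bigl(a_i^{(k)},z^{(i,k)}\bigr)-\cU_i\bigl(x_i,z^{(i,k)}\bigr)\Bigr)+\gamma m_i^{(k)}\notag\\
&\le\alpha\gamma+\alpha^2g_i\bigl(a_i^{(k)}\bigr)-\alpha\gamma\,\cU_i\bigl(x_i,z^{(i,k)}\bigr)+\gamma m_i^{(k)}.
\label{eq:split}
\end{align}
Step $(i)$ holds because $a_i^{(k)}$ is a best response to $\pi^{(i,k)}$, and step $(ii)$ uses linearity in the profile. We now sum each of the three nonconstant terms of \eqref{eq:split} over the updates.

For the gains, apply \eqref{eq:compensation} to each entry $e\ge1$, and add the nonnegative terms of the initial entries. This gives
\begin{align}
\sum_{j=1}^N\rho_j\sum_{k=1}^{K_j}g_j\bigl(a_j^{(k)}\bigr)\le\sum_{i\neq j}\rho_iw_{i,j}\sum_e u_{i,j,e}.
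\label{eq:gain}
\end{align}
For the utility of the anchor, note that entry $e$ has weight $1/T$ in $z_j^{(i,k)}$ exactly when $k\in I_{i,j,e}$. Hence, for each player $i$,
\begin{align}
\sum_{k=1}^{K_i}\cU_i\bigl(x_i,z^{(i,k)}\bigr)
=\sum_{j\neq i}w_{i,j}\sum_e\frac{|I_{i,j,e}|}{T}\,u_{i,j,e}
\ge\sum_{j\neq i}w_{i,j}\sum_e\theta_{i,j,e}\,u_{i,j,e}.
\label{eq:delivered}
\end{align}
The memory part is controlled by the next lemma.

\begin{lemma}
\label{lem:memory}
For every player $i$,
\begin{align*}
\sum_{k=1}^{K_i}m_i^{(k)}\le\frac{T+1}{2}+\gamma\sum_{j\neq i}w_{i,j}\sum_e\Bigl(\theta_{i,j,e}-\frac{\theta_{i,j,e}^2}{2}+\frac1{2T}\Bigr).
\end{align*}
\end{lemma}
Appendix~\ref{app:memory} contains the proof. Multiply \eqref{eq:split} by $\rho_i$, sum over $i$ and $k$, and insert \eqref{eq:gain}, \eqref{eq:delivered}, and Lemma~\ref{lem:memory}. We obtain
\begin{align}
\sum_{i=1}^N\rho_i\sum_{k=1}^{K_i}\Reg_i\bigl(\pi^{(i,k)}\bigr)
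\le\alpha\gamma K+\frac{\gamma(T+1)}{2}P+\sum_{i\neq j}\rho_iw_{i,j}\sum_e\Bigl(h(\theta_{i,j,e},u_{i,j,e})+\frac{\gamma^2}{2T}\Bigr),
\label{eq:total}
\end{align}
where the charge to an entry is
\begin{align*}
h(\theta,u)\coloneqq\gamma^2\Bigl(\theta-\frac{\theta^2}{2}\Bigr)+(\alpha^2-\alpha\gamma\theta)\,u.
\end{align*}
For $\alpha=2/5$ and $\gamma=3/5$,
\begin{align*}
h(\theta,0)=\frac{9-9(1-\theta)^2}{50},\qquad h(\theta,1)=\frac{9-(1-3\theta)^2}{50}.
\end{align*}
Since $h$ is affine in $u$, it follows that $h(\theta,u)\le9/50=\gamma^2/2$ for all $u\in[0,1]$. So the last sum in \eqref{eq:total} is at most
\begin{align*}
\frac9{50}\Bigl(1+\frac1T\Bigr)\sum_{j=1}^N(K_j+T)\sum_{i=1}^N\rho_iw_{i,j}
\overset{(i)}{\le}\frac9{50}\Bigl(1+\frac1T\Bigr)^2(K+TP)
\le\frac9{50}\Bigl(1+\frac3T\Bigr)(K+TP),
\end{align*}
where $(i)$ uses Lemma~\ref{lem:rates}.

On the other hand, each update is made at a regret above $\frac{21}{50}+\frac1T$. With $\alpha\gamma=12/50$, inequality \eqref{eq:total} therefore gives
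\begin{align*}
\Bigl(\frac{21}{50}+\frac1T\Bigr)K\le\Bigl(\frac{21}{50}+\frac{27}{50T}\Bigr)K+\frac{24T+42}{50}\,P.
\end{align*}
Thus $23K\le T(24T+42)P\le66T^2P$. Because every $\rho_i\ge1$,
\begin{align*}
\sum_{i=1}^NK_i\le K\le3T^2P=3NT^2(T+1).
\end{align*}
This holds for every finite initial part of the run, so the run stops within this many updates.
\end{proof}

\begin{remark}
\label{rem:normalization}
Lemma~\ref{lem:memory} uses that the influence of $j$ on $i$ is at most $w_{i,j}$ whichever action $i$ plays, with weights that sum to one. If only total utilities are bounded by one, different actions of $i$ may depend entirely on different neighbors. The right exchange rates then depend on the best responses that the run will select, and our argument does not apply.
\end{remark}

\section{Well-Supported Equilibria in Reversible Games}
\label{sec:WSNE}

Algorithm~\ref{alg:NE} never abandons the anchor, so its output may use actions of regret $1$. For WSNE we again optimize a single weighted sum over the players and read off a certificate on the edges. This time we delete the players and actions that the certificate fails to protect. Reversibility will ensure that some of them remain.

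\begin{theorem}
\label{thm:WSNE}
In any reversible averaged polymatrix game, a $16/17$-WSNE can be computed in polynomial time. If the game is also bipartite, and in particular in any two-player Bayesian game, a $10/11$-WSNE can be computed in polynomial time.
\end{theorem}

Let $\sigma\coloneqq1$ if the game is bipartite and $\sigma\coloneqq2$ otherwise, and set
\begin{align*}
c\coloneqq\frac1{5+6\sigma},\qquad \omega_{i,j}\coloneqq d_iw_{i,j}.
\end{align*}
Then $\omega_{i,j}=\omega_{j,i}$ and $\sum_j\omega_{i,j}=d_i$. Our goal is a $(1-c)$-WSNE.

\begin{definition}[Safe Partial Profile]
A partial profile $(\pi_i)_{i\in S}$ is \emph{safe} if, whatever the players outside $S$ play, every action in the support of every $\pi_i$ with $i\in S$ has regret at most $1-c$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:WSNE}]
We enlarge a safe partial profile, starting from the empty one. Let $R\neq\emptyset$ be the set of players who have no strategy yet.

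Suppose that some $i\in R$ has $\sum_{j\in R}w_{i,j}\le1-c$. Assign to $i$ an action $a$ that maximizes $\sum_{j\notin R}w_{i,j}\,\cU_{i,j}(a,\pi_j)$. A deviation gains nothing in total against the players outside $R$, and at most $1-c$ against those in $R$. So the enlarged profile is safe. If there is no such player, we use the following lemma.

\begin{lemma}
\label{lem:core}
Let $R\subseteq[N]$ be nonempty, and suppose that $\sum_{j\in R}w_{i,j}\ge1-c$ for all $i\in R$. Then a safe partial profile on some nonempty set $S\subseteq R$ can be found in polynomial time.
\end{lemma}

The union of two safe partial profiles on disjoint sets is safe. Hence, after at most $N$ rounds, we have a safe profile on $[N]$, which is a $(1-c)$-WSNE. Lemma~\ref{lem:core} takes only the game and the set $R$ as input, so bit lengths do not grow from round to round.
\end{proof}

The rest of this section proves Lemma~\ref{lem:core}. Let $D\coloneqq\sum_{i\in R}d_i$. For a profile $y=(y_j)_{j\in R}$, define
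\begin{align*}
\Phi(y)\coloneqq\sum_{i\in R}\,\max_{a\in\cA_i}\,\sum_{j\in R}\omega_{i,j}\Bigl(\cU_{i,j}(a,y_j)-\frac12\Bigr)_+.
\end{align*}
This function is convex and piecewise linear. Its minimum $\Phi^*$ is the value of a linear program of polynomial size, with one auxiliary variable for each positive part and each maximum. We compare $\Phi^*$ with
\begin{align}
\frac{1-5c}{4}\,D=\frac32\,\sigma cD,
\label{eq:threshold}
\end{align}
where the equality follows from the choice of $c$.

\subsection{The Low-Utility Case}

Suppose that $\Phi^*\le\frac{1-5c}{4}D$, and let $y$ be a minimizer. We find a set of players who keep one another's utilities low. Start with $S=R$, and repeatedly delete a player $i\in S$ who has an action $a$ with
\begin{align}
\sum_{j\in S}\omega_{i,j}\bigl(1-\cU_{i,j}(a,y_j)\bigr)<c\,d_i.
\label{eq:low-delete}
\end{align}

\begin{lemma}
\label{lem:low}
The final set $S$ is nonempty, and $(y_i)_{i\in S}$ is safe.
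\end{lemma}

\begin{proof}
At the end, \eqref{eq:low-delete} fails for every $i\in S$ and $a\in\cA_i$. So every action of $i$ earns at most $1-c$, whatever the players outside $S$ do. This proves safety.

Assume that all players are deleted. Let $S_i$ be the current set just before $i$ is deleted, and let $a_i$ be the action that satisfies \eqref{eq:low-delete} at that moment. Then
\begin{align*}
\Phi(y)&\ge\sum_{i\in R}\sum_{j\in S_i}\omega_{i,j}\Bigl(\cU_{i,j}(a_i,y_j)-\frac12\Bigr)
\overset{(i)}{>}\frac12\sum_{i\in R}\sum_{j\in S_i}\omega_{i,j}-cD\\
&\overset{(ii)}{=}\frac14\sum_{i\in R}\sum_{j\in R}\omega_{i,j}-cD
\overset{(iii)}{\ge}\frac{1-5c}{4}\,D.
\end{align*}
Step $(i)$ is \eqref{eq:low-delete}. Step $(ii)$ holds because $\omega$ is symmetric and each unordered pair is counted once, when its first member is deleted. Step $(iii)$ is the hypothesis of Lemma~\ref{lem:core}. This contradicts the bound on $\Phi^*$.
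\end{proof}

\subsection{The High-Utility Case}

By \eqref{eq:threshold}, the remaining case is $\Phi^*>\frac32\sigma cD$. Consider the polytope of pairs $(\mu,\lambda)$ with
\begin{align}
\mu_i\in\Delta^{\cA_i},\qquad 0\le\lambda_{i,a,j}\le\omega_{i,j}\,\mu_i(a)\qquad\text{for all }i,j\in R,\ a\in\cA_i.
\label{eq:stakes}
\end{align}
We think of $\lambda_{i,a,j}$ as the stake that action $a$ of player $i$ places on neighbor $j$. For fixed $y$, the maximum of $\sum_{i,a,j}\lambda_{i,a,j}(\cU_{i,j}(a,y_j)-\frac12)$ over this polytope equals $\Phi(y)$. By the minimax theorem, a linear program of polynomial size yields a pair $(\mu,\lambda)$ such that
\begin{align}
\sum_{i,a,j}\lambda_{i,a,j}\Bigl(\cU_{i,j}(a,y_j)-\frac12\Bigr)>\frac32\,\sigma cD\qquad\text{for \emph{every} profile }y.
\label{eq:robust}
\end{align}
In particular, the stakes remain profitable when each player $j\in R$ best responds to the stakes placed on it:
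\begin{align*}
b_j\in\argmax_{b\in\cA_j}\ \sum_{i,a}\lambda_{i,a,j}\,\cU_{j,i}(b,a).
\end{align*}

We introduce two kinds of \emph{roles}. Each pair $(i,a)$ with $i\in R$ and $a\in\cA_i$ is a \emph{leader}, whose action is $a$. Each $j\in R$ is a \emph{responder}, whose action is $b_j$. Let $L$ and $B$ be the current sets of leaders and responders, which initially contain all of them. Delete one role at a time by the following rules, until neither applies:
\begin{align}
&\text{delete $(i,a)$ from $L$ if}\quad \sum_{j\in B}\omega_{i,j}\,\cU_{i,j}(a,b_j)<\sigma c\,d_i,\label{eq:leader}\\
&\text{delete $j$ from $B$ if}\quad \sum_{(i,a)\in L}\lambda_{i,a,j}-\sum_{(i,a)\notin L}\lambda_{i,a,j}<\sigma c\,d_j.\label{eq:responder}
\end{align}

\begin{lemma}
\label{lem:survive}
At least one role survives.
\end{lemma}

\begin{proof}
Assume that all roles are deleted. Let $E_1$ be the set of triples $(i,a,j)$ for which leader $(i,a)$ is deleted before responder $j$, and let $E_2$ contain the other triples. Multiply \eqref{eq:leader}, taken when $(i,a)$ is deleted, by $\mu_i(a)$. Summing over the leaders and using \eqref{eq:stakes} gives
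\begin{align*}
\sum_{E_1}\lambda_{i,a,j}\,\cU_{i,j}(a,b_j)\le\sigma cD.
\end{align*}
Summing \eqref{eq:responder}, taken when $j$ is deleted, over the responders gives
\begin{align*}
\sum_{E_2}\lambda_{i,a,j}-\sum_{E_1}\lambda_{i,a,j}\le\sigma cD.
\end{align*}
Now bound $\cU_{i,j}(a,b_j)$ by $1$ on $E_2$:
\begin{align*}
\sum_{i,a,j}\lambda_{i,a,j}\Bigl(\cU_{i,j}(a,b_j)-\frac12\Bigr)
\le\sum_{E_1}\lambda_{i,a,j}\,\cU_{i,j}(a,b_j)+\frac12\Bigl(\sum_{E_2}\lambda_{i,a,j}-\sum_{E_1}\lambda_{i,a,j}\Bigr)
\le\frac32\,\sigma cD.
\end{align*}
This contradicts \eqref{eq:robust} with $y=b$.
\end{proof}

\begin{lemma}
\label{lem:high}
From the surviving roles, one can construct in polynomial time a safe partial profile on a nonempty set $S\subseteq R$.
\end{lemma}

\begin{proof}
If the game is bipartite, the roles fall into two groups, each made of the leaders of one side and the responders of the other. The nonzero terms in the deletion rule of a role involve only roles of the same group. We keep one group that has a survivor and remove the other from $L$ and $B$. The inequalities in \eqref{eq:leader} and \eqref{eq:responder} then still fail for all remaining roles. If the game is not bipartite, we keep all survivors.

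Let $S$ be the set of players with a remaining role. For each $i\in S$, choose a strategy $\pi_i$ supported on the actions of its remaining roles, such that
\begin{align}
\pi_i(a)\ge\frac{\mu_i(a)}{\sigma}\quad\text{if }(i,a)\in L,\qquad\qquad\pi_i(b_i)\ge\frac1\sigma\quad\text{if }i\in B.
\label{eq:masses}
\end{align}
These requirements add up to at most $1$. This is clear for $\sigma=2$, and for $\sigma=1$ no player has remaining roles of both kinds. Extend $\pi$ arbitrarily to the players outside $S$.

First consider a leader $(i,a)\in L$. By \eqref{eq:masses} and the failure of \eqref{eq:leader},
\begin{align*}
d_i\,\cU_i(a,\pi)\ge\frac1\sigma\sum_{j\in B}\omega_{i,j}\,\cU_{i,j}(a,b_j)\ge c\,d_i.
\end{align*}
So $a$ earns at least $c$, and its regret is at most $1-c$.

Next consider a responder $j\in B$ and a deviation $\hat b\in\cA_j$. Write $G(i,a)\coloneqq\cU_{j,i}(\hat b,a)-\cU_{j,i}(b_j,a)\in[-1,1]$. The choice of $b_j$ gives $\sum_{i,a}\lambda_{i,a,j}G(i,a)\le0$, and therefore
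\begin{align}
\sum_{(i,a)\in L}\lambda_{i,a,j}\,G(i,a)\le\sum_{(i,a)\notin L}\lambda_{i,a,j}.
\label{eq:response}
\end{align}
It follows that
\begin{align*}
d_j\Bigl(1-\bigl(\cU_j(\hat b,\pi)-\cU_j(b_j,\pi)\bigr)\Bigr)
&=\sum_{i=1}^N\omega_{j,i}\sum_{a\in\cA_i}\pi_i(a)\bigl(1-G(i,a)\bigr)\\
&\overset{(i)}{\ge}\frac1\sigma\sum_{(i,a)\in L}\lambda_{i,a,j}\bigl(1-G(i,a)\bigr)\\
&\overset{(ii)}{\ge}\frac1\sigma\Bigl(\sum_{(i,a)\in L}\lambda_{i,a,j}-\sum_{(i,a)\notin L}\lambda_{i,a,j}\Bigr)
\overset{(iii)}{\ge}c\,d_j.
\end{align*}
In step $(i)$, all terms are nonnegative, and $\omega_{j,i}\pi_i(a)\ge\lambda_{i,a,j}/\sigma$ for $(i,a)\in L$ by symmetry of $\omega$, \eqref{eq:stakes}, and \eqref{eq:masses}. Step $(ii)$ is \eqref{eq:response}, and step $(iii)$ is the failure of \eqref{eq:responder}. So $b_j$ also has regret at most $1-c$.
\end{proof}

Both deletion processes take polynomial time. Lemmas~\ref{lem:low}, \ref{lem:survive}, and~\ref{lem:high} thus prove Lemma~\ref{lem:core}, which completes the proof of Theorem~\ref{thm:WSNE}.

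\section{Conclusion}

Internal transfers are useful for computing equilibria even when no payment can be made. Transfers opposite in sign to those of \citet{LFO26} give an anchor, and best responses with bounded memory around it reach a $(0.42+\delta)$-NE of every averaged polymatrix game. In particular, the guarantee of $1/2$ for two-player Bayesian games is not the limit of polynomial-time approximation. These games also admit a polynomial-time $10/11$-WSNE.

Three questions remain open. The first is whether $1/2$ can be beaten when only total utilities are normalized. The second is whether a nontrivial WSNE can be computed without reversibility. The third is where the thresholds of {\tt PPAD}-hardness lie; we do not claim that our constants are optimal.

\begin{thebibliography}{99}

\bibitem[Barman et~al.(2015)]{BLP15}
S.~Barman, K.~Ligett, and G.~Piliouras.
Approximating Nash equilibria in tree polymatrix games.
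In \emph{SAGT}, 2015.

\bibitem[Bosse et~al.(2010)]{BBM10}
H.~Bosse, J.~Byrka, and E.~Markakis.
New algorithms for approximate Nash equilibria in bimatrix games.
\emph{Theoretical Computer Science}, 411(1), 2010.

\bibitem[Brin and Page(1998)]{BP98}
S.~Brin and L.~Page.
The anatomy of a large-scale hypertextual web search engine.
\emph{Computer Networks and ISDN Systems}, 30, 1998.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem[Conitzer(2009)]{Con09}
V.~Conitzer.
Approximation guarantees for fictitious play.
In \emph{Allerton Conference on Communication, Control, and Computing}, 2009.

\bibitem[Czumaj et~al.(2019)]{CDFFJS19}
A.~Czumaj, A.~Deligkas, M.~Fasoulakis, J.~Fearnley, M.~Jurdzi\'nski, and R.~Savani.
Distributed methods for computing approximate equilibria.
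\emph{Algorithmica}, 81(3), 2019.

\bibitem[Daskalakis et~al.(2009a)]{DGP09}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem[Daskalakis et~al.(2009b)]{DMP09}
C.~Daskalakis, A.~Mehta, and C.~H. Papadimitriou.
A note on approximate Nash equilibria.
\emph{Theoretical Computer Science}, 410(17), 2009.

\bibitem[Daskalakis and Papadimitriou(2009)]{DP09}
C.~Daskalakis and C.~H. Papadimitriou.
On a network generalization of the minmax theorem.
In \emph{ICALP}, 2009.

\bibitem[Deligkas et~al.(2014)]{DFSS14}
A.~Deligkas, J.~Fearnley, R.~Savani, and P.~Spirakis.
Computing approximate Nash equilibria in polymatrix games.
In \emph{WINE}, 2014.

\bibitem[Deligkas et~al.(2017)]{DFSS17}
A.~Deligkas, J.~Fearnley, R.~Savani, and P.~Spirakis.
Computing approximate Nash equilibria in polymatrix games.
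\emph{Algorithmica}, 77(2):487--514, 2017. arXiv:1409.3741.

\bibitem[Deligkas et~al.(2023a)]{DFM23a}
A.~Deligkas, M.~Fasoulakis, and E.~Markakis.
A polynomial-time algorithm for 1/3-approximate Nash equilibria in bimatrix games.
\emph{ACM Transactions on Algorithms}, 19(4), 2023.

\bibitem[Deligkas et~al.(2023b)]{DFM23b}
A.~Deligkas, M.~Fasoulakis, and E.~Markakis.
A polynomial-time algorithm for 1/2-well-supported Nash equilibria in bimatrix games.
In \emph{SODA}, 2023. arXiv:2207.07007.

\bibitem[Deligkas et~al.(2024)]{DFHM24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
\emph{Journal of the ACM}, 71(5), 2024.

\bibitem[Goldberg et~al.(2013)]{GSSV13}
P.~W. Goldberg, R.~Savani, T.~B. S{\o}rensen, and C.~Ventre.
On the approximation performance of fictitious play in finite games.
\emph{International Journal of Game Theory}, 42(4), 2013.

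\bibitem[Howson and Rosenthal(1974)]{HR74}
J.~T. Howson and R.~W. Rosenthal.
Bayesian equilibria of finite two-person games with incomplete information.
\emph{Management Science}, 21(3), 1974.

\bibitem[Kanellopoulos and Melissourgos(2026)]{KM26}
P.~Kanellopoulos and T.~Melissourgos.
Tight inapproximability for generalized circuits.
arXiv:2610.26772, 2026.

\bibitem[Kontogiannis and Spirakis(2010)]{KS10}
S.~C. Kontogiannis and P.~G. Spirakis.
Well supported approximate equilibria in bimatrix games.
\emph{Algorithmica}, 57(4), 2010.

\bibitem[Li and Li(2026)]{LL26}
D.~Li and H.~Li.
A simple algorithm breaking the 1/3 barrier for approximate Nash equilibria in bimatrix games.
arXiv:2610.05317, 2026.

\bibitem[Liu et~al.(2026)]{LFO26}
M.~Liu, G.~Farina, and A.~Ozdaglar.
Equilibrium with internal transfers.
arXiv:2606.20960, 2026.

\bibitem[Rubinstein(2018)]{Rub18}
A.~Rubinstein.
Inapproximability of Nash equilibrium.
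\emph{SIAM Journal on Computing}, 47(3), 2018.

\bibitem[Tsaknakis and Spirakis(2008)]{TS08}
H.~Tsaknakis and P.~G. Spirakis.
An optimization approach for approximate Nash equilibria.
\emph{Internet Mathematics}, 5(4), 2008.

\bibitem[Young(1993)]{You93}
H.~P. Young.
The evolution of conventions.
\emph{Econometrica}, 61(1), 1993.

\end{thebibliography}

\appendix

\section{Omitted Proofs in Section~\ref{sec:anchor}}
\label{app:anchor}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
The matrix $W=(w_{i,j})$ is row-stochastic, so $\frac{T}{T+1}W$ has spectral radius less than one. The unique solution of \eqref{eq:rates} is therefore
\begin{align*}
\rho^\top=\sum_{k\ge0}\Bigl(\frac{T}{T+1}\Bigr)^k\mathbf 1^\top W^k.
\end{align*}
All terms are nonnegative and the first is $\mathbf 1^\top$, so $\rho_j\ge1$. The coordinates of $\mathbf 1^\top W^k$ sum to $N$, so $\sum_j\rho_j=(T+1)N$. Finally, \eqref{eq:rates} gives $\sum_i\rho_iw_{i,j}=(1+\frac1T)(\rho_j-1)$.
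\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LP}]
The vector $\rho$ solves a nonsingular rational linear system, so it has polynomial bit length and can be computed in polynomial time. Write $\widetilde\cU_j(y_j,x)$ for the utility of $y_j$ against $x$ in the transfer game. For two profiles $x$ and $y$, let
\begin{align*}
F(x,y)\coloneqq\sum_{j=1}^N\widetilde\cU_j(y_j,x)=\sum_{i\neq j}\rho_iw_{i,j}\bigl(\cU_{i,j}(y_i,x_j)-\cU_{i,j}(x_i,y_j)\bigr).
\end{align*}
The function $F$ is bilinear, and $F(x,y)=-F(y,x)$. By the minimax theorem, $\min_x\max_yF(x,y)=0$. A minimizer $x$ is found by the linear program
\begin{align*}
\text{minimize}\quad\sum_{j=1}^Nv_j\qquad\text{subject to}\quad v_j\ge\widetilde\cU_j(a,x),\quad x_j\in\Delta^{\cA_j}\qquad\text{for all }j\in[N],\ a\in\cA_j.
\end{align*}
For this $x$,
\begin{align*}
\sum_{j=1}^N\Bigl(\max_{a\in\cA_j}\widetilde\cU_j(a,x)-\widetilde\cU_j(x_j,x)\Bigr)=\max_yF(x,y)-F(x,x)=0.
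\end{align*}
Each summand is nonnegative, so each is zero. Hence $x$ is an NE of the transfer game.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:NE}}
\label{app:memory}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Fix a player $i$, and abbreviate $a^{(k)}=a_i^{(k)}$ and $\pi^{(k)}=\pi^{(i,k)}$. Just before its $k$th update, the memory of player $i$ holds the entries $k-T,\dots,k-1$. Therefore
\begin{align}
\sum_{k=1}^{K_i}m_i^{(k)}=\frac1T\sum_{s=1}^TQ_s,\qquad
Q_s\coloneqq\sum_{k=1}^{K_i}\Bigl(\cU_i\bigl(a^{(k)},\pi^{(k)}\bigr)-\cU_i\bigl(a^{(k-s)},\pi^{(k)}\bigr)\Bigr).
\label{eq:lags}
\end{align}

Fix $s\in[T]$. For $1\le k\le K_i-s$, pair the positive term of index $k$ with the negative term of index $k+s$. At most $s$ positive terms are left unpaired, and each is at most $1$. The unpaired negative terms can be dropped. Hence
\begin{align*}
Q_s\le s+\sum_{k=1}^{K_i-s}\Bigl(\cU_i\bigl(a^{(k)},\pi^{(k)}\bigr)-\cU_i\bigl(a^{(k)},\pi^{(k+s)}\bigr)\Bigr),
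\end{align*}
where the sum is empty if $K_i\le s$.

The profiles $\pi^{(k)}$ and $\pi^{(k+s)}$ share the same anchor. Each entry in the memory of $j$ contributes between $0$ and $\gamma w_{i,j}/T$ to the utility of $a^{(k)}$. So only entries that have left a memory can lower this utility:
\begin{align*}
\cU_i\bigl(a^{(k)},\pi^{(k)}\bigr)-\cU_i\bigl(a^{(k)},\pi^{(k+s)}\bigr)
\le\frac\gamma T\sum_{j\neq i}w_{i,j}\,\bigl|\{e\colon k\in I_{i,j,e},\ k+s\notin I_{i,j,e}\}\bigr|.
\end{align*}
An entry never returns to the memory after leaving it, so $I_{i,j,e}$ is a set of consecutive integers. If $k\in I_{i,j,e}$ and $k+s\notin I_{i,j,e}$, then $k$ is among the last $s$ elements of this set. Summing over $k$ gives
\begin{align}
Q_s\le s+\frac\gamma T\sum_{j\neq i}w_{i,j}\sum_e\min\bigl\{s,|I_{i,j,e}|\bigr\}.
\label{eq:Qs}
\end{align}

Finally, let $n\coloneqq\min\{|I_{i,j,e}|,T\}=T\theta_{i,j,e}$. Then
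\begin{align*}
\frac1{T^2}\sum_{s=1}^T\min\bigl\{s,|I_{i,j,e}|\bigr\}
=\frac1{T^2}\Bigl(\frac{n(n+1)}2+n(T-n)\Bigr)
\le\theta_{i,j,e}-\frac{\theta_{i,j,e}^2}2+\frac1{2T}.
\end{align*}
Substituting \eqref{eq:Qs} into \eqref{eq:lags} and using $\frac1T\sum_{s=1}^Ts=\frac{T+1}2$ proves the lemma.
\end{proof}

\end{document}
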